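\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathcal N}
\newcommand{\Lb}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\injN}{\mathrm{inj}_{\mathcal N}}
\newcommand{\dist}{\mathrm{dist}_{\mathcal N}}
\newcommand{\TV}{TV_I^{\mathcal N}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\T}{\boldsymbol T}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\bgamma}{\boldsymbol\gamma}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

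\title{Total variation flow of manifold-valued curves:\\ a short existence proof via step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giacomelli, {\L}asica and Moll proved that the total variation flow of maps from an interval into a Riemannian manifold has global strong solutions for all $BV$ data whose jumps are not too long. We give a short, self-contained proof of their theorem, including the energy inequality and the pointwise monotonicity of the variation. We approximate the datum by step functions, for which the flow is a system of ordinary differential equations. The proof needs no curvature bound and admits all jumps shorter than the injectivity radius. We also obtain an explicit bound, with optimal constant, on the time at which solutions become constant.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

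Let $\N$ be a smooth, connected submanifold of $\R^N$, without boundary and closed as a subset. We equip it with the induced Riemannian metric, which is complete. We write $\dist$ for the geodesic distance, $\injN$ for the injectivity radius, and $\pi_{\bp}$ for the orthogonal projection of $\R^N$ onto $T_{\bp}\N$.

Let $I=\,]0,\ell[$ be a bounded interval. The total variation $\TV$ is obtained by relaxing in $L^2(I,\N)$ the length $\int_I|\bw_x|$ of curves $\bw\in C^1(\overline I,\N)$. For $\bw\in BV(I,\N)$ it is given by
\begin{equation}\label{repr}
\TV(\bw)=|\bw_x|_\N(I),\qquad |\bw_x|_\N:=|\bw_x^d|+\sum_{x\in J_{\bw}}\dist(\bw^-(x),\bw^+(x))\,\delta_x ,
\end{equation}
where $\bw^\pm$ are the one-sided limits, $J_{\bw}$ is the jump set and $\bw^d_x$ is the diffuse part of the derivative (see Section \ref{sec:preli}). Formally, the $L^2$-gradient flow of $\TV$ solves
\begin{equation}\label{pde}
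\bu_t=\pi_{\bu}\left(\frac{\bu_x}{|\bu_x|}\right)_x\ \text{ in }\,]0,T[\,\times I,\qquad \frac{\bu_x}{|\bu_x|}=0\ \text{ on }\,]0,T[\,\times\partial I .
\end{equation}

We briefly recall what is known about this system, also called the $1$-harmonic flow. Solutions with $BV$ data were first constructed for special targets: a circle \cite{GMM1}, a hyperoctant of a sphere \cite{GMM2}, and a planar curve \cite{DG}. General targets and Lipschitz data were treated in \cite{GLMreg}. For general targets and $BV$ data on an interval, existence is due to Giacomelli, {\L}asica and Moll \cite[Theorem 1.3]{GLM}. We know of no other proof of their theorem, and our purpose is to give a simpler one.

To state it, consider $\bp,\bq\in\N$ with $0<\dist(\bp,\bq)<\injN$. The unit tangent vectors at the two ends of the minimizing geodesic from $\bp$ to $\bq$ are
\[
\T^-(\bp,\bq)=\frac{\log_{\bp}\bq}{\dist(\bp,\bq)}\in T_{\bp}\N,\qquad
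\T^+(\bp,\bq)=-\frac{\log_{\bq}\bp}{\dist(\bp,\bq)}\in T_{\bq}\N .
\]
The following notion of solution is that of \cite[Definition 1.1]{GLM}. The subscript $w^*$ refers to weak-$*$ measurability in time, and $\Lb$ is the Lebesgue measure.

\begin{defn}\label{defsol}
Let $0<T\le+\infty$. A \emph{strong solution} to \eqref{pde} in $[0,T[$ is a map
\[
\bu\in H^1_{loc}([0,T[;L^2(I,\N))\cap L^\infty_{loc}([0,T[;BV(I,\N))
\]
admitting a field $\bz\in L^\infty_{w^*}(0,T;L^\infty(I,\R^N))\cap L^2_{w^*,loc}([0,T[;BV(I,\R^N))$ such that, at almost every time, $\dist(\bu^-,\bu^+)<\injN$ in $I$ and
\begin{align}
&\bu_t=\pi_{\bu}\bz^a_x && \Lb\text{-a.e.\ in }I,\label{maineqn}\\
&\pi_{\bu}\bz_x^c=0 &&\text{as measures},\label{cantor}\\
&\bz^\pm\in T_{\bu^\pm}\N,\quad |\bz^\pm|\le1 &&\text{in }I,\label{zball}\\
&\bz=\frac{\bu_x}{|\bu_x|} && |\bu_x^d|\text{-a.e.\ in }I,\label{zdiff}\\
&J_{\bz}\subseteq J_{\bu},\quad\text{and}\quad \bz^\pm=\T^\pm(\bu^-,\bu^+) &&\text{on }J_{\bu},\label{zjump}\\
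&\bz=0 &&\text{on }\partial I.\label{zbc}
\end{align}
\end{defn}

\begin{thm}\label{existence}
Suppose that $\bu_0\in BV(I,\N)$ satisfies
\begin{equation}\label{short}
\dist(\bu_0^-(x),\bu_0^+(x))<\injN\quad\text{for all }x\in I.
\end{equation}
Then \eqref{pde} has a strong solution $\bu$ in $[0,+\infty[$ with $\bu(0)=\bu_0$, such that
\begin{equation}\label{energy}
\TV(\bu(t))+\int_0^t\!\!\int_I|\bu_t|^2\le\TV(\bu_0)
\end{equation}
for all $t\ge0$, and
\begin{equation}\label{monotone}
|\bu_x(t)|_\N\le|\bu_x(s)|_\N\le|(\bu_0)_x|_\N\quad\text{as measures}
\end{equation}
for a.e.\ $s>0$ and all $t\ge s$.
\end{thm}

This contains \cite[Theorem 1.3]{GLM}. There it is assumed, in addition to \eqref{short}, that the supremum $K_\N$ of the sectional curvatures is finite and, if $K_\N>0$, that all jumps of $\bu_0$ are shorter than $\pi/\sqrt{K_\N}$. Condition \eqref{short} is just the one that Definition \ref{defsol} imposes on the solution.

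The proof in \cite{GLM} approximates $\bu_0$ by Lipschitz curves. It relies on the existence theory of \cite{GLMreg} and on a localized Bochner estimate for a parabolic regularization. Each jump is thereby replaced by a thin layer, and much of the work goes into showing that these layers approach geodesics. This step uses Fermi coordinates on tubes of controlled width, a stability estimate for approximate geodesics, and the comparison theorems of Alexandrov and Reshetnyak. Monotonicity is then deduced from strict convergence of the approximations.

We approximate $\bu_0$ by step functions instead, and none of these tools is needed. The proof rests on three observations.
\begin{itemize}
\item For step functions the flow is an ODE. No jump can grow, because the scalar product of two unit vectors is at most $1$.
\item If the partitions eventually contain each jump point of $\bu_0$, the approximate solutions converge \emph{uniformly}. They satisfy \eqref{zjump} exactly, and this condition passes directly to the limit.
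\item A single inequality involving two times, \eqref{key} below, yields both \eqref{zdiff} and the monotonicity of the diffuse part of the variation.
\end{itemize}

Several ingredients come from earlier work. Piecewise constant solutions with values in a manifold were studied by Giga and Kobayashi \cite{GK}, with jumps measured in the ambient distance; see \cite{GSTU} for a numerical analysis of that model. The ODE that we use, and the decrease of its jumps, appear in \cite[Section 9, Example 2]{GLM}. It is worked out there for two jumps, with the remark that it extends to finitely many, and it plays no role in the existence proof. In the scalar case, approximation by step functions was used by Bonforte and Figalli \cite{BF}; see also \cite[Section 6]{GKL}. In that setting convergence follows from contractivity of the flow, which is not available here. For Euclidean targets, the bound of $|\bu_x(t)|$ by $|(\bu_0)_x|$ is proved in \cite{BCNO,GL}. Finally, we borrow two devices from \cite[Sections 4 and 5]{GLM}: averaging in $x$ to obtain equicontinuity in $t$, and removing quadratic errors by differentiating with respect to the variation of the datum.

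As a complement, we give a short proof of the finite-time stopping theorem \cite[Theorem 1.6]{GLM}, with an explicit time.

\begin{thm}\label{stopping}
Let $\bu$ be any strong solution to \eqref{pde} in $[0,T[$, with $\bu(0)=\bu_0\in BV(I,\N)$, which satisfies \eqref{energy} and \eqref{monotone} for a.e.\ $s\le t$. If
\begin{equation}\label{Tstar}
T>T^*:=\tfrac{\ell}{4}\,\TV(\bu_0),
\end{equation}
then $\bu$ is constant in $[T^*,T[\,\times I$. The factor $\frac14$ cannot be improved.
\end{thm}

We do not discuss uniqueness, for which we refer to \cite[Theorem 1.5]{GLM}.

\medskip
The paper is organized as follows. Section \ref{sec:preli} fixes notation and lists the standard facts that we use. In Section \ref{sec:step} we solve the flow for step data. Theorem \ref{existence} is proved in Section \ref{sec:exist} and Theorem \ref{stopping} in Section \ref{sec:asymp}. For completeness, the Appendix contains a proof of the known formula \eqref{repr}.

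\section{Preliminaries}\label{sec:preli}

\noindent{\bf Functions of bounded variation}
\smallskip

We refer to \cite[Section 3.2]{AFP} for $BV$ functions of one variable. We identify $\bw\in BV(I,\R^N)$ with its right-continuous representative $\bw^+$ on $[0,\ell[$. Its boundary values are $\bw^+(0)$ and $\bw^-(\ell)$. We put $[\bw]=\bw^+-\bw^-$, so that
\[
\bw_x=\bw_x^d+\sum_{x\in J_{\bw}}[\bw](x)\,\delta_x,\qquad \bw_x^d=\bw_x^a\Lb+\bw_x^c,\qquad \bw_x(]a,b[)=\bw^-(b)-\bw^+(a).
\]
Here $\bw_x^d$ has no atoms and $\bw_x^c\perp\Lb$. If $\bw$ takes values in $\N$, then $|\bw_x|\le|\bw_x|_\N$. We call $\bw$ a \emph{step function} if $\bw_x^d=0$ and $J_{\bw}$ is finite.

We use the Besicovitch derivation theorem \cite[Theorem 2.22]{AFP} in the following form. If $\mu$ is a finite positive measure on $I$ and $f\in L^1(\mu)$, then for $\mu$-a.e.\ $x$ the $\mu$-average of $f$ over $]x-h,x+h[$ tends to $f(x)$ as $h\to0^+$.

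\medskip\noindent{\bf Partitions}
\smallskip

Given $\bw\in BV(I,\N)$, let $\mu=|\bw_x|_\N$. There are finite sets $\{0,\ell\}=P_0\subseteq P_1\subseteq\dots\subseteq\overline I$ such that every \emph{cell} $J$ of $P_k$, that is, every component of $I\setminus P_k$, satisfies
\begin{equation}\label{cells}
|J|+\mu(J)\le 1/k\qquad(k\ge1).
\end{equation}
Indeed, it suffices to add to $P_{k-1}$, for each multiple of $1/k$, the first point (if any) at which $x+\mu(]0,x])$ reaches or exceeds it. By \eqref{cells}, the countable set $D=\bigcup_kP_k$ is dense in $\overline I$ and contains $J_{\bw}$.

The $k$-th \emph{sample} of $\bw$ is the step function $\bw^k$ which equals $\bw(a)$ on $[a,b[$ for each cell $]a,b[$ of $P_k$. It satisfies $|\bw^k-\bw|\le1/k$. Its jumps are controlled by the familiar bound of distance by length,
\begin{equation}\label{chord}
\dist(\bw(a),\bw(b))\le|\bw_x|_\N(]a,b])\qquad(0\le a<b<\ell),
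\end{equation}
whose proof is recalled in the Appendix.

\medskip\noindent{\bf Geodesics}
\smallskip

The map $(\bp,\bq)\mapsto\log_{\bp}\bq$ is smooth on $\{\dist(\bp,\bq)<\injN\}$. Off the diagonal of this set, $\dist$ and $\T^\pm$ are smooth too, and the first variation formula (see e.g.\ \cite[Chapter 6]{Lee}) reads
\begin{equation}\label{firstvar}
\frac{\mathrm d}{\mathrm dt}\dist(\bp(t),\bq(t))=\T^+(\bp,\bq)\cdot\bq'-\T^-(\bp,\bq)\cdot\bp'.
\end{equation}
We also need three Taylor estimates.

\begin{lemma}\label{taylor}
For every compact set $K\subseteq\N$ there is $C>0$ with the following property. If $\bp,\bq\in K$ and $0<\rho:=\dist(\bp,\bq)<\injN$, then $\T^\pm=\T^\pm(\bp,\bq)$ satisfy
\[
|\T^+-\T^-|\le C\rho,\qquad |\pi_{\bp}(\T^+-\T^-)|\le C\rho^2,\qquad \rho\le\T^-\cdot(\bq-\bp)+C\rho^2 .
\]
\end{lemma}

\begin{proof}
Let $\bgamma\colon[0,\rho]\to\N$ be the unit speed minimizing geodesic from $\bp$ to $\bq$. All these geodesics lie in one compact subset of $\N$, on which the second fundamental form and the derivative of $\pi$ are bounded. Since $\pi_{\bgamma}\bgamma''=0$, we get
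\[
|\bgamma''(s)|\le C,\qquad |\pi_{\bp}\bgamma''(s)|=|(\pi_{\bp}-\pi_{\bgamma(s)})\bgamma''(s)|\le Cs .
\]
Integration over $[0,\rho]$ gives the first two estimates. Taylor's formula gives $|\bq-\bp-\rho\T^-|\le C\rho^2$, and the third estimate follows by taking the scalar product with $\T^-$.
\end{proof}

\noindent{\bf Weak limits}
\smallskip

Two facts about weak convergence in $L^2$ of a finite measure will be used repeatedly. First, if $f^k\rightharpoonup f$ and bounded functions $\varphi^k$ converge uniformly to $\varphi$, then $\varphi^kf^k\rightharpoonup\varphi f$. Second, the a.e.\ relations $f^k=g^k$, $f^k\le g^k$ and $|f^k|\le g^k$ pass to weak limits, since they define closed convex sets of pairs.

\section{Step solutions and the decay of their jumps}\label{sec:step}

\begin{lemma}\label{steps}
Let $\bw$ be an $\N$-valued step function whose jumps are shorter than $\injN$. There are $\N$-valued step functions $\bu(t)$, $t\ge0$, Lipschitz in $t$ uniformly in $x$, and piecewise affine functions $\bz(t)$, such that $\bu(0)=\bw$ and:
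\begin{itemize}
\item[(a)] at all but finitely many times, $\bz_x^d=\bu_t\Lb$ and \eqref{zball}, \eqref{zjump}, \eqref{zbc} hold;
\item[(b)] $|\bu_x(t)|_\N\le|\bu_x(s)|_\N$ whenever $0\le s\le t$;
\item[(c)] $|\bu_x(t)|_\N(I)+\int_0^t\!\int_I|\bu_t|^2=|\bw_x|_\N(I)$ for all $t\ge0$;
\item[(d)] $\bu$ is constant in $(t,x)$ for $t\ge\frac\ell4|\bw_x|_\N(I)$.
\end{itemize}
\end{lemma}

\begin{proof}
We argue by induction on the number of jumps. If there are none, take $\bu\equiv\bw$ and $\bz\equiv0$. Otherwise, let $I_1,\dots,I_m$, $m\ge2$, be the consecutive components of $I\setminus J_{\bw}$, and let $h_i=|I_i|$. We look for $\bu(t)$ equal to $\bp_i(t)$ on $I_i$. Put
\[
\rho_i=\dist(\bp_i,\bp_{i+1}),\quad \T_i^\pm=\T^\pm(\bp_i,\bp_{i+1})\quad(1\le i<m),\qquad \T_0^+=\T_m^-=0 .
\]
Both $\T_{i-1}^+$ and $\T_i^-$ belong to the closed unit ball of $T_{\bp_i}\N$. Hence
\begin{equation}\label{ode}
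h_i\,\bp_i'=\T_i^--\T_{i-1}^+,\qquad i=1,\dots,m,
\end{equation}
is a smooth ODE on the open set $\Omega=\{0<\rho_i<\injN\text{ for }1\le i<m\}\subseteq\N^m$. We solve it on its maximal interval $[0,t_1[$, starting from the values of $\bw$. On $I_i$ we let $\bz(t)$ be affine, with value $\T_{i-1}^+$ at the left end and $\T_i^-$ at the right end. Then (a) holds on $[0,t_1[$.

By \eqref{firstvar} and \eqref{ode},
\begin{equation}\label{decay}
\rho_i'=\T_i^+\cdot\bp_{i+1}'-\T_i^-\cdot\bp_i'
=\frac{\T_i^+\cdot\T_{i+1}^--1}{h_{i+1}}+\frac{\T_i^-\cdot\T_{i-1}^+-1}{h_i}.
\end{equation}
Both fractions are nonpositive, which gives (b) on $[0,t_1[$. Summing the first expression for $\rho_i'$ gives (c) on the same interval:
\[
\sum_{i=1}^{m-1}\rho_i'=\sum_{i=1}^m(\T_{i-1}^+-\T_i^-)\cdot\bp_i'=-\sum_{i=1}^mh_i|\bp_i'|^2=-\int_I|\bu_t|^2 .
\]
Summing the second expression, and using $\T_0^+=\T_m^-=0$ and $h_1+h_m\le\ell$, gives
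\begin{equation}\label{rate}
\sum_{i=1}^{m-1}\rho_i'\le-\frac1{h_1}-\frac1{h_m}\le-\frac4\ell .
\end{equation}

In particular $t_1<+\infty$. Since $|\bp_i'|\le2/h_i$, the solution has a limit in $\N^m$ as $t\to t_1$, and by maximality this limit is not in $\Omega$. No $\rho_i$ has increased, so some $\rho_i$ vanishes at $t_1$. Thus $\bu(t_1)$ has fewer jumps than $\bw$, and we continue from $\bu(t_1)$ by the inductive hypothesis. Properties (a)--(c) are preserved, and (d) follows because \eqref{rate} holds as long as a jump is left.
\end{proof}

\section{Existence for data of bounded variation}\label{sec:exist}

\subsection{Approximation and compactness}

Let $\bu_0$ satisfy \eqref{short}. We put $\mu=|(\bu_0)_x|_\N$ and denote by $\mu^d$ the restriction of $\mu$ to $I\setminus J_{\bu_0}$. Let $P_k$, $D$ and the samples $\bu_0^k$ be associated with $\bu_0$ as in Section \ref{sec:preli}. For $x\in P_k\setminus\{0\}$, let $x'$ be its predecessor in $P_k$. By \eqref{chord} and \eqref{cells}, the jump of $\bu_0^k$ at $x\in P_k\cap I$ has length at most
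\[
\mu(]x',x])\le\mu(\{x\})+1/k .
\]
Since $\mu$ is finite, $\max_x\mu(\{x\})$ is attained, and by \eqref{short} it is less than $\injN$. After discarding finitely many $k$, all jumps of all $\bu_0^k$ therefore have length at most some $r<\injN$.

Let $(\bu^k,\bz^k)$ be given by Lemma \ref{steps} with $\bw=\bu_0^k$, and write $\rho^k=\dist(\bu^{k,-},\bu^{k,+})$. By (b), the function $\bu^k(t)$ jumps only at points $x\in P_k\cap I$, where
\begin{equation}\label{onejump}
\rho^k(t,x)\le\mu(]x',x]).
\end{equation}
Summing over $x$, we get
\begin{equation}\label{dominate}
|\bu^k_x(t)|_\N(]a,b[)\le\mu(]a,b[)\qquad\text{for all }a<b\text{ in }P_k\text{ and all }t\ge0 .
\end{equation}
We fix a finite $T>T^*$, with $T^*$ as in \eqref{Tstar}, and set $Q=\,]0,T[\,\times I$. By (c), $\iint_Q|\bu^k_t|^2\le\mu(I)$. Subsequences will not be relabeled.

\begin{lemma}\label{lem:u}
Along a subsequence, $\bu^k\to\bu$ uniformly on $[0,T]\times[0,\ell[$ and $\bu_t^k\rightharpoonup\bu_t$ in $L^2(Q)$. The limit belongs to $H^1(0,T;L^2(I,\N))\cap L^\infty(0,T;BV(I,\N))$ and $\bu(0)=\bu_0$. For all $t\in[0,T]$ it satisfies \eqref{energy} and $|\bu_x(t)|_\N\le\mu$. Moreover, $\rho:=\dist(\bu^-,\bu^+)$ is nonincreasing in $t$.
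\end{lemma}

\begin{proof}
Let $J=\,]a,b[$ be a cell of $P_j$. The means of $\bu^k(t)$ over $J$, as functions of $t$, are bounded in $H^1(0,T)$. By the Arzel\`a--Ascoli theorem and a diagonal argument, we may assume that they converge uniformly on $[0,T]$, for every $j$ and every cell of $P_j$. If $k\ge j$, then by \eqref{dominate} and \eqref{cells} the values of $\bu^k(t)$ on $[a,b[$ differ from their mean by at most $1/j$. Hence
\[
\limsup_{k,l\to\infty}\ \sup_{[0,T]\times[0,\ell[}|\bu^k-\bu^l|\le 2/j\qquad\text{for every }j,
\]
and $\bu^k$ converges uniformly to some $\bu$, with $\bu(0)=\bu_0$. The bound on $\bu^k_t$ gives $\bu^k_t\rightharpoonup\bu_t$. Since $\N$ is closed, all these maps take values in one compact set $K\subseteq\N$. Uniform convergence carries over to one-sided limits, so
\begin{equation}\label{utraces}
\bu^{k,\pm}\to\bu^\pm\quad\text{and}\quad\rho^k\to\rho\qquad\text{uniformly in }(t,x).
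\end{equation}
By (b), $\rho$ is nonincreasing in $t$. In particular $\rho(t,x)\le\mu(\{x\})$.

By \eqref{dominate} and lower semicontinuity of the Euclidean variation, $\bu(t)\in BV(I,\N)$ and $|\bu_x(t)|\le\mu$ on open intervals with endpoints in $D$. This inequality extends to all open intervals, hence to open sets and to Borel sets. Together with the bound on $\rho$, it gives $|\bu_x(t)|_\N\le\mu$. The bounded map $t\mapsto\bu(t)\in BV$ is measurable, since it takes values in the separable subspace $\{\bw:\bw_x\ll\mu\}$ and each function $t\mapsto\|\bu(t)-\bw\|_{BV}$ is lower semicontinuous.

Finally, (c) and \eqref{repr} give $\TV(\bu^k(t))+\int_0^t\!\int_I|\bu_t^k|^2\le\TV(\bu_0)$. Both terms on the left are lower semicontinuous, whence \eqref{energy}.
\end{proof}

From now on, $C$ is the constant of Lemma \ref{taylor} for the set $K$ above. By (a),
\begin{equation}\label{zk}
\bz_x^k=\bu_t^k\Lb+\sum_{x\in P_k\cap I}[\bz^k](x)\,\delta_x,\qquad |[\bz^k]|\le C\rho^k .
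\end{equation}
To obtain the limit field, we spread each jump of $\bz^k$ over the preceding interval, in proportion to $\mu$:
\[
\balpha^k(t,y):=\frac{[\bz^k](t,x)}{\mu(]x',x])}\qquad\text{for }y\in\,]x',x],\ x\in P_k\cap I .
\]
We put $\balpha^k=0$ on the last cell of $P_k$, and also where the denominator vanishes, in which case the numerator does too. By \eqref{onejump} and \eqref{zk}, $|\balpha^k|\le C$. Along a further subsequence,
\[
\balpha^k\rightharpoonup\balpha\ \text{ in }L^2(Q,\Lb\otimes\mu),\qquad \sigma^k:=\|\bu_t^k\|_{L^2(I)}\rightharpoonup\sigma\ \text{ in }L^2(0,T).
\]
We define
\begin{equation}\label{defz}
\bz(t,x):=\int_0^x\bu_t(t)\dd\Lb+\int_{]0,x]}\balpha(t)\dd\mu,\qquad\text{so that}\quad \bz_x=\bu_t\Lb+\balpha\mu .
\end{equation}
Thus $\bz(t)$ is the image of $(\bu_t(t),\balpha(t))$ under a bounded linear map from $L^2(\Lb)\times L^2(\mu)$ to $BV$. Hence $\bz\in L^2(0,T;BV(I,\R^N))$. Note also that $J_{\bz(t)}\subseteq J_{\bu_0}$.

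For $x\in P_k$, \eqref{zk} and $\bz^{k,+}(t,0)=0$ give
\[
\bz^{k,+}(t,x)=\int_0^x\bu_t^k\dd\Lb+\int_{]0,x]}\balpha^k\dd\mu,\qquad
\bz^{k,-}(t,x)=\int_0^x\bu_t^k\dd\Lb+\int_{]0,x']}\balpha^k\dd\mu ,
\]
where at $0$ and $\ell$ only the limit from inside $I$ is meant. Replacing $]0,x']$ by $]0,x[$ changes the last integral by at most $C/k$. Every $x\in D$ lies in $P_k$ for large $k$, so
\begin{equation}\label{ztraces}
\bz^{k,\pm}(\cdot,x)\rightharpoonup\bz^\pm(\cdot,x)\quad\text{in }L^2(0,T),\quad\text{for every }x\in D .
\end{equation}

\subsection{The field $\bz$ at jump and boundary points}

\begin{lemma}\label{lem:jump}
Conditions \eqref{zball}, \eqref{zjump} and \eqref{zbc} hold for a.e.\ $t\in\,]0,T[$.
\end{lemma}

\begin{proof}
Condition \eqref{zbc} follows from (a) and \eqref{ztraces} at $x=0$ and $x=\ell$. Now fix $x\in D\cap I$. Whether or not $\bu^k(t)$ jumps at $x$, by (a) and \eqref{zk} we have at $(t,x)$, for a.e.\ $t$,
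\[
|\bz^{k,\pm}|\le1,\qquad \pi_{\bu^{k,\pm}}\bz^{k,\pm}=\bz^{k,\pm},\qquad |[\bz^k]|\le C\rho^k,\qquad \rho^k\bz^{k,\pm}=\mp\log_{\bu^{k,\pm}}\bu^{k,\mp}.
\]
The logarithm is uniformly continuous on $\{(\bp,\bq)\in K^2:\dist(\bp,\bq)\le r\}$. So by \eqref{utraces} and \eqref{ztraces}, all four relations pass to the weak limit in $L^2(0,T)$:
\[
|\bz^{\pm}|\le1,\qquad \pi_{\bu^{\pm}}\bz^{\pm}=\bz^{\pm},\qquad |[\bz]|\le C\rho,\qquad \rho\,\bz^{\pm}=\mp\log_{\bu^{\pm}}\bu^{\mp}.
\]
As $D$ is countable, for a.e.\ $t$ these hold at all $x\in D\cap I$. As $D$ is dense, the first two extend to all of $I$ by taking one-sided limits, which is \eqref{zball}. As $D$ contains both $J_{\bz(t)}$ and $J_{\bu(t)}$, the last two give \eqref{zjump}.
\end{proof}

\subsection{The field $\bz$ on the diffuse part, and monotonicity}

\begin{lemma}\label{lem:diffuse}
For a.e.\ $s\in\,]0,T[$, condition \eqref{zdiff} holds at time $s$, and \eqref{monotone} holds for all $t\in[s,T]$.
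\end{lemma}

\begin{proof}
Let $J=\,]a,b[$ with $a,b\in D$, and let $k$ be so large that $a,b\in P_k$. Let $s$ be a time at which (a) holds, and let $x\in J$ be a jump point of $\bu^k(s)$. By \eqref{zk} and \eqref{dominate},
\[
|\bz^{k,-}(s,x)-\bz^{k,+}(s,a)|\le|J|^{1/2}\sigma^k(s)+C\mu(J),\qquad |[\bu^k](s,x)|\le\rho^k(s,x)\le\mu(J).
\]
Hence the third estimate of Lemma \ref{taylor} gives, at $(s,x)$,
\[
\rho^k\le\bz^{k,-}\cdot[\bu^k]+C(\rho^k)^2\le\bz^{k,+}(s,a)\cdot[\bu^k]+\rho^k\big(|J|^{1/2}\sigma^k(s)+2C\mu(J)\big).
\]
We sum over the jump points in $J$. Using (b) and \eqref{dominate}, we obtain
\[
\max_{s\le t\le T}|\bu_x^k(t)(J)|\le|\bu_x^k(s)|_\N(J)\le\bz^{k,+}(s,a)\cdot\bu_x^k(s)(J)+\mu(J)\big(|J|^{1/2}\sigma^k(s)+2C\mu(J)\big).
\]
By \eqref{utraces}, the increment $\bu^k_x(t)(J)=\bu^{k,-}(t,b)-\bu^{k,+}(t,a)$ converges to $\bu_x(t)(J)$ uniformly in $t$. So the leftmost member converges uniformly in $s$, and by \eqref{ztraces} the rightmost one converges weakly in $L^2(0,T)$. Therefore, for a.e.\ $s$ and all $t\in[s,T]$,
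\begin{equation}\label{key}
|\bu_x(t)(J)|\le\bz^+(s,a)\cdot\bu_x(s)(J)+\mu(J)\big(|J|^{1/2}\sigma(s)+2C\mu(J)\big).
\end{equation}
Since $D$ is countable, the exceptional set of times $s$ can be chosen independently of $a,b\in D$. We enlarge it so that $\sigma(s)<\infty$ and \eqref{zball} hold outside it. For $s$ outside this set, \eqref{key} extends to every interval $J=\,]a,b[\,\subseteq I$, by taking $a_n\downarrow a$ and $b_n\uparrow b$ in $D$.

Fix such an $s$ and any $t\in[s,T]$. By Lemma \ref{lem:u} we can write $\bu_x(s)=\bbeta(s)\mu$ and $\bu_x(t)=\bbeta(t)\mu$ with bounded densities. Take $J=\,]x-h,x+h[$ with $x\notin J_{\bu_0}$. As $h\to0^+$, we have $\mu(J)\to0$ and $\bz^+(s,x-h)\to\bz(s,x)$. Dividing \eqref{key} by $\mu(J)$ and applying the Besicovitch theorem, we find
\[
|\bbeta(t)|\le\bz(s)\cdot\bbeta(s)\le|\bbeta(s)|\qquad\mu^d\text{-a.e.},
\]
where the second inequality holds because $|\bz(s)|\le1$.

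For $t=s$ this forces $\bz(s)=\bbeta(s)/|\bbeta(s)|$ at $\mu^d$-a.e.\ point where $\bbeta(s)\neq0$. Since $|\bu_x^d(s)|=|\bbeta(s)|\mu^d$, this is \eqref{zdiff}. For $t\ge s$ it gives $|\bu_x^d(t)|\le|\bu_x^d(s)|$. Lemma \ref{lem:u} provides the same inequality for the jump parts, as well as the bound by $\mu$. This proves \eqref{monotone}.
\end{proof}

\subsection{The equation for $\bu_t$}

\begin{lemma}\label{lem:eq}
Conditions \eqref{maineqn} and \eqref{cantor} hold for a.e.\ $t\in\,]0,T[$.
\end{lemma}

\begin{proof}
If $x\in P_k\cap I$ and $y\in\,]x',x]$, then $\bu^{k,-}(t,y)=\bu^{k,-}(t,x)$. Thus, wherever $\balpha^k\neq0$, the second estimate of Lemma \ref{taylor}, \eqref{onejump} and \eqref{cells} give
\[
|\pi_{\bu^{k,-}(t,y)}\balpha^k(t,y)|\le\frac{C\rho^k(t,x)^2}{\mu(]x',x])}\le C\mu(]x',x])\le C\mu\big(I\cap[y-\tfrac1k,y+\tfrac1k]\big).
\]
The right-hand side is bounded, and it tends to $0$ if $y\notin J_{\bu_0}$. So $\pi_{\bu^{k,-}}\balpha^k\to0$ in $L^2(Q,\Lb\otimes\mu^d)$. By \eqref{utraces}, the same sequence converges weakly to $\pi_{\bu}\balpha$, whence $\pi_{\bu}\balpha=0$ a.e.\ with respect to $\Lb\otimes\mu^d$. Also, $\pi_{\bu^k}\bu_t^k=\bu_t^k$ gives $\pi_{\bu}\bu_t=\bu_t$ in the limit. Now \eqref{defz} yields, for a.e.\ $t$,
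\[
\pi_{\bu}\bz_x^d=\pi_{\bu}\bu_t\,\Lb+\pi_{\bu}\balpha\,\mu^d=\bu_t\Lb .
\]
The absolutely continuous part of this identity is \eqref{maineqn}, and the singular part is \eqref{cantor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
We have $\dist(\bu^-(t,x),\bu^+(t,x))\le\mu(\{x\})<\injN$. Lemmas \ref{lem:u}--\ref{lem:eq} therefore show that $\bu$ is a strong solution in $[0,T[$ with all the required properties. By (d), each $\bu^k$ is constant on $[T^*,T]\times I$, and hence so is $\bu$. For $t>T$ we extend $\bu$ by this constant and $\bz$ by zero.
\end{proof}

\section{Stopping in finite time}\label{sec:asymp}

Theorem \ref{stopping} follows from a version of \eqref{rate} that is valid for every strong solution.

\begin{proof}[Proof of Theorem \ref{stopping}]
Fix a time at which \eqref{maineqn}--\eqref{zbc} hold and $\bu_t\in L^2(I)$, and let $f=|\bz|^2\in BV(I)$. By \eqref{zjump}, $|\bz^\pm|=1$ on $J_{\bz}$, so $f$ has no jumps. The chain rule \cite[Theorem 3.96]{AFP} states that $f_x^d=2\bz\cdot\bz_x^d$. Together with \eqref{zball}, \eqref{maineqn} and \eqref{cantor}, it gives
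\[
f_x=2\bz\cdot\pi_{\bu}\bz_x^d=2\,\bz\cdot\bu_t\,\Lb .
\]
Hence $|(\sqrt{f+\varepsilon})_x|\le|\bu_t|$ for every $\varepsilon>0$. By \eqref{zbc}, $f$ vanishes at both ends of $I$. If $\bu$ is not constant in $x$, then $f=1$ somewhere, by \eqref{zdiff} or \eqref{zjump}. Letting $\varepsilon\to0^+$, we get $\int_I|\bu_t|\ge2$ in this case, and so
\[
\int_I|\bu_t|^2\ge\frac4\ell .
\]

By \eqref{energy}, the set of times at which $\bu(t)$ is not constant in $x$ has measure at most $T^*$. By \eqref{monotone}, this set is an initial interval, up to a null set. Thus for a.e.\ $t>T^*$ neither $\bu(t)$ nor $\bu_t(t)$ depends on $x$. At such times $\bz$ has no jumps and takes values in the fixed linear space $T_{\bu(t)}\N$. Therefore $\bz_x=\pi_{\bu}\bz_x^d=\bu_t\Lb$, and \eqref{zbc} gives $\ell\,\bu_t=\bz_x(I)=0$.

To see that the constant is optimal, let $\bu_0$ be a step function with a single jump, located at $\ell/2$ and shorter than $\injN$. For the solution of Lemma \ref{steps}, \eqref{decay} reads $\rho_1'=-4/\ell$, so the jump disappears exactly at time $T^*$.
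\end{proof}

\appendix
\section{Appendix}

We prove the two known facts \eqref{chord} and \eqref{repr}. For compact targets, \eqref{repr} is due to Giaquinta and Mucci \cite{GM}; for the present setting see \cite[Section 2]{GLM}. Let $\bw\in BV(I,\N)$, and let $\mu$, $P_k$ and $\bw^k$ be as in Section \ref{sec:preli}.

\begin{proof}[Proof of \eqref{chord}]
Since $\N$ is a smooth embedded submanifold, there are numbers $\lambda_k\downarrow1$ such that $\dist(\bp,\bq)\le\lambda_k|\bp-\bq|$ whenever $\bp,\bq$ lie in the compact closure of the range of $\bw$ and $|\bp-\bq|\le1/k$. Let $a=y_0<\dots<y_n=b$ consist of $a$, $b$ and the points of $P_k$ between them. We have $|\bw^-(y_i)-\bw(y_{i-1})|\le\mu(]y_{i-1},y_i[)\le1/k$, and so
\[
\dist(\bw(a),\bw(b))\le\sum_{i=1}^n\Big(\dist(\bw(y_{i-1}),\bw^-(y_i))+\mu(\{y_i\})\Big)\le\lambda_k\,\mu(]a,b]).
\]
It remains to let $k\to\infty$.
\end{proof}

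\begin{proof}[Proof of \eqref{repr}]
By running along a minimizing geodesic in a small neighborhood of each jump point, we can approximate $\bw^k$ in $L^2$ by $C^1$ curves of length $|\bw^k_x|_\N(I)$. This length is at most $\mu(I)$ by \eqref{chord}. Since $\bw^k\to\bw$ uniformly, $\TV(\bw)\le\mu(I)$.

Conversely, let $C^1$ curves $\bv^j$ converge to $\bw$ in $L^2$ and a.e., with lengths tending to $\TV(\bw)$. Then
\[
\sum_{i=1}^n\dist(\bw(y_{i-1}),\bw(y_i))\le\TV(\bw)
\]
whenever $y_0<\dots<y_n$ are points of convergence. By right-continuity, the same holds for arbitrary $y_0<\dots<y_n$ in $I$. Given a finite set $F\subseteq J_{\bw}$, include among the $y_i$ each point of $F$, immediately preceded by a point tending to it from the left. Bound the remaining terms from below by Euclidean distances, and take the supremum over the remaining points. This gives $\mu(F)+|\bw_x|(I\setminus F)\le\TV(\bw)$. Letting $F$ increase to $J_{\bw}$, we obtain $\mu(I)\le\TV(\bw)$.
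\end{proof}

\end{document}
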